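\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}

{\bf \Large Non-Laplacian growth, polynomial domains and polyharmonic functions}

\vspace{5mm}

Abstract

\begin{quote}
Loutsenko and Yermolayeva found that a domain grown from a multipole source in a homogeneous porous medium can also be grown, from a source of higher order, in certain media whose permeability is invariant under a dihedral group. We give a short proof of this theorem for all these media at once. Solutions of the pressure equation are polyharmonic, and the theorem reduces to counting degrees in a Taylor series and averaging over circles. We also obtain the highest multipole flux in closed form.
\end{quote}

\end{center}

\section{Introduction, flows driven by a multipole source}

In Laplacian growth the boundary of a planar domain is moved by the gradient of a harmonic function, as happens when a liquid is pumped into a uniform porous layer (see e.g. \cite{R}, \cite{VE}). If the layer is not uniform, the Laplace equation gives way to an elliptic equation with variable coefficients, and exact solutions become rare (see e.g. \cite{KMP}, \cite{Lu}, \cite{LY2} and references therein).

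The present paper concerns the exact solutions found by Loutsenko and Yermolayeva \cite{LY}, see also \cite{L}. Their proof represents the general solution of the elliptic equation through an operator intertwining it with the Laplace equation. A residue calculation then gives an overdetermined linear system for the fluxes, whose compatibility and non-degeneracy require separate arguments. The details are given for the permeability $x^{-2n}$, and the dihedral case is left to analogy. We know of no other proof.

The proof below needs neither a general solution nor a linear system. Its ingredients are classical: Weinstein's recursion for generalized axially symmetric potentials, whose link with polyharmonic functions also goes back to him \cite{W1}, \cite{W2}, and Pizzetti's mean value formula \cite{P}. What we add is the observation that, in suitable variables, these two facts give the whole theorem, including the exact order of the source.

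Let $z=x+iy$, $\partial=\partial/\partial z$, $\bar\partial=\partial/\partial\bar z$. The liquid fills a bounded simply connected domain $\Omega(t)$ in a medium of unit porosity and permeability $\kappa(x,y)$. The pressure $P$ and the outward normal velocity $v_\nu$ of the boundary obey
\begin{equation}
\nabla\cdot\kappa\nabla P=-\pi\hat q^{\,*}\delta_{z_1}\ \ \mbox{in }\Omega(t),\qquad P=0\ \ \mbox{on }\partial\Omega(t), \label{pressure}
\end{equation}
\begin{equation}
v_\nu=-\kappa\,\partial P/\partial\nu\ \ \mbox{on }\partial\Omega(t). \label{darcy}
\end{equation}
Here $\hat q^{\,*}$ is the transpose of $\hat q=q(t)+\sum_{j=1}^k(q_j(t)\partial^j+\bar q_j(t)\bar\partial^j)$, with $q$ real. One speaks of a source of order $k+1$ at $z_1$.

\section{Quadrature Identities and Polynomial Domains}

Let $\phi$ be smooth up to the boundary and satisfy
\begin{equation}
\nabla\cdot\kappa\nabla\phi=0. \label{elliptic}
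\end{equation}
Differentiation over a moving domain, and Green's formula applied to (\ref{pressure}), give respectively
\begin{equation}
\frac{d}{dt}\int_{\Omega(t)}\phi\,dxdy=\oint\phi\,v_\nu\,dl,\qquad
-\oint\phi\,\kappa\frac{\partial P}{\partial\nu}\,dl=\pi\hat q[\phi](z_1). \label{green}
\end{equation}
By (\ref{darcy}) these quantities are equal. For an initially empty medium, integration in time leads to the quadrature identity
\begin{equation}
\int_\Omega\phi\,dxdy=\pi\hat Q[\phi](z_1),\qquad
\hat Q=Q+\sum_{j=1}^k\left(Q_j\partial^j+\bar Q_j\bar\partial^j\right), \label{identity}
\end{equation}
where $\hat Q=\int_0^t\hat q\,dt'$. Following \cite{LY}, we say that $\Omega$ is {\it formed by the fluxes} $Q_0=Q,Q_1,\dots,Q_k$ if (\ref{identity}) holds for every solution of (\ref{elliptic}) regular in $\Omega$. By regular we mean real analytic and integrable. For our media, analyticity is automatic wherever $\kappa$ is finite, by elliptic regularity. The way back from (\ref{identity}) to the flow (\ref{pressure}), (\ref{darcy}) is justified in Section 5.

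We recall the classical description \cite{R}, \cite{AS} of a domain formed by fluxes $\tilde Q_0=\tilde Q,\tilde Q_1,\dots,\tilde Q_{\tilde k}$ in the homogeneous medium $\kappa=1$. Let $z(w)=z_1+\sum_{j\ge0}u_jw^{j+1}$, $u_0=r>0$, map the unit disc ${\mathbb D}$ conformally onto $\Omega$. The function $w^j/z'(w)$ is holomorphic and integrable in $\Omega$, and its expansion at $z_1$ starts with $(z-z_1)^j/r^{j+1}$. Its integral over $\Omega$ is $\int_{\mathbb D}w^j\overline{z'(w)}\,dA=\pi\bar u_j$. So (\ref{identity}) forces $u_j=0$ for $j>\tilde k$, and
\begin{equation}
z(w)=z_1+\sum_{j=0}^{\tilde k}u_jw^{j+1},\qquad
r^{\tilde k+1}\bar u_{\tilde k}=\tilde k!\,\tilde Q_{\tilde k}. \label{map}
\end{equation}

\section{The Main Result}

The mechanism is already visible for a disc in the medium $\kappa=1/x^2$. Equation (\ref{elliptic}) reads $\Delta\phi=2\phi_x/x$, and one differentiation shows that $\phi_x/x$ is harmonic. Hence $\Delta^2\phi=0$, and the mean value formula for biharmonic functions gives
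$$
\int_{|z-z_1|<r}\phi\,dxdy=\pi r^2\phi(z_1)+\frac{\pi r^4}{8}\Delta\phi(z_1)
=\pi r^2\phi(z_1)+\frac{\pi r^4}{4x_1}\phi_x(z_1).
$$
This is the first example of \cite{LY}. In general we take
\begin{equation}
\kappa=\frac{1}{|\zeta|^2},\qquad \zeta=(z^s+\bar z^s)^n(z^s-\bar z^s)^l,\qquad m=\deg\zeta=s(n+l), \label{dihedral}
\end{equation}
with integers $s\ge1$ and $n,l\ge0$, $n+l>0$. This is the permeability of \cite{LY} up to the constant factor $(-1)^l$. The restriction $n>l$ made there is not needed. The lines $\zeta=0$ are called mirrors.

\medskip

{\it Let $\Omega$ be formed in the homogeneous medium by fluxes $\tilde Q,\tilde Q_1,\dots,\tilde Q_{\tilde k}$ injected at a point $z_1$ off the mirrors, and put
$$
k=(\tilde k+1)(m+1)-1 .
$$

{\rm (a)} The same domain is formed in the medium {\rm (\ref{dihedral})} by fluxes $Q=\tilde Q$, $Q_1,\dots,Q_k$ injected at $z_1$. They are polynomials in the $u_j,\bar u_j$, with coefficients rational in $z_1,\bar z_1$.

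{\rm (b)} These fluxes are unique, and
\begin{equation}
Q_k=\frac{(-1)^l\,(\tilde k!\,\tilde Q_{\tilde k})^{m+1}}{(m+1)\,k!\,\zeta(z_1)} . \label{top}
\end{equation}
So a source of exact order $\tilde k+1$ is replaced by one of exact order $(\tilde k+1)(m+1)$.

{\rm (c)} Let $\Omega(t)$ be given by maps {\rm (\ref{map})} that are univalent near $\overline{\mathbb D}$ and continuously differentiable in $t$. If the closures of $\Omega(t)$ miss the mirrors, then $\Omega(t)$ solves {\rm (\ref{pressure}), (\ref{darcy})} in the medium {\rm (\ref{dihedral})}, with $\hat q=d\hat Q/dt$.}

\medskip

Part (a), together with the uniqueness and the order in (b), is the theorem of \cite{LY}. Part (c) is taken for granted there. In (a) and (b) the domain may have cusps and may cross mirrors. The condition $\zeta(z_1)\ne0$, tacit in \cite{LY}, cannot be dropped: for $\kappa=1/x^2$ and $z_1=0$, the solution $x^2+y^2$ violates every identity (\ref{identity}).

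As in \cite{LY}, the $Q_j$ become functions of the homogeneous fluxes once the $u_j$ are expressed through them. This step concerns the homogeneous medium only. On maps (\ref{map}) univalent near $\overline{\mathbb D}$, the passage from $(r,u_1,\dots,u_{\tilde k})$ to $(\tilde Q,\tilde Q_1,\dots,\tilde Q_{\tilde k})$ is a local diffeomorphism \cite{G}, \cite{T}. The branch of its inverse has to be fixed by the domain, because two different polynomial domains can share their homogeneous fluxes \cite{LL}.

\section{Dihedral media and polyharmonic functions}

Since $\zeta(z_1)\neq0$, we have $z_1\ne0$, so $Z=X+iY=z^s$ is a conformal coordinate near $z_1$. Equation (\ref{elliptic}) keeps its form under conformal changes of variable, and $\kappa$ is a constant multiple of $X^{-2n}Y^{-2l}$. Thus $\phi=F(X,Y)$, where
$$
L_{n,l}F:=F_{XX}+F_{YY}-\frac{2n}{X}F_X-\frac{2l}{Y}F_Y=0 .
$$
A term with $n=0$ or $l=0$ is understood to be absent.

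\medskip

{\it If $L_{n,l}F=0$ in an open set where $X^nY^l\ne0$, then $\Delta^{n+l+1}F=0$ there.}

\medskip

We use induction on $n+l$, starting from $L_{0,0}=\Delta$. If $n>0$, put $G=F_X/X$. The equation becomes
$$
XG_X+(1-2n)G+F_{YY}-\frac{2l}{Y}F_Y=0,
$$
and applying $X^{-1}\partial_X$ to it gives $L_{n-1,l}G=0$. This is Weinstein's recursion. Likewise, if $l>0$, then $H=F_Y/Y$ satisfies $L_{n,l-1}H=0$. But the equation itself says that
$$
\Delta F=2nG+2lH,
$$
and $\Delta^{n+l}$ annihilates the right-hand side by the induction hypothesis. This proves the claim.

Since $\Delta=4\partial_Z\partial_{\bar Z}$, the claim shows that the Taylor series of a solution at $Z_1=z_1^s$ has the form
\begin{equation}
\phi=\sum_{\min(a,b)\le n+l}c_{ab}\,(Z-Z_1)^a(\bar Z-\bar Z_1)^b . \label{taylor}
\end{equation}

\section{Proof of the main result}

{\bf (a) The quadrature identity.} Put $d=\tilde k+1$ and
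$$
\Phi(w)=\phi(z(w))\,|z'(w)|^2,\qquad\mbox{so that}\qquad \int_\Omega\phi\,dxdy=\int_{\mathbb D}\Phi\,dA .
$$
Let $\sum C_{ab}w^a\bar w^b$ be the Taylor series of $\Phi$ at $0$. In the variable $w$, the difference $Z-Z_1$ is a polynomial of degree at most $sd$ without constant term, and $z'$ has degree at most $d-1$. So each term of (\ref{taylor}), multiplied by $|z'|^2$, has degree at most
$$
sd(n+l)+d-1=k
$$
in one of the variables $w$, $\bar w$. Therefore $C_{jj}=0$ for $j>k$.

It follows that the mean of $\Phi$ over the circle $|w|=\rho$ equals $\sum_{j=0}^kC_{jj}\rho^{2j}$ for small $\rho$. This mean is real analytic in $\rho$, because $\Phi$ is real analytic in ${\mathbb D}$, so the equality holds for all $\rho<1$. Multiplying by $2\pi\rho$ and integrating, we get Pizzetti's formula
\begin{equation}
\int_{\mathbb D}\Phi\,dA=\pi\sum_{j=0}^k\frac{C_{jj}}{j+1}. \label{pizzetti}
\end{equation}
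Expanding $\phi$ in powers of $z-z_1$ and $\bar z-\bar z_1$ shows that
$$
C_{jj}=\sum_{a,b\le j}\frac{\gamma_{aj}\bar\gamma_{bj}}{a!\,b!}\,\partial^a\bar\partial^b\phi(z_1),
$$
where $\gamma_{aj}$ is the coefficient of $w^j$ in $(z(w)-z_1)^az'(w)$.

It remains to remove the mixed derivatives. As noted in \cite{LY}, the equation does this. Write (\ref{elliptic}) as
$$
\partial\bar\partial\phi=\frac{\bar\partial\zeta}{\zeta}\,\partial\phi+\frac{\partial\zeta}{\zeta}\,\bar\partial\phi
$$
and apply $\partial^{a-1}\bar\partial^{b-1}$. By induction on $a+b$, each $\partial^a\bar\partial^b\phi(z_1)$ is a linear combination of the $\partial^i\phi(z_1)$ with $i\le a$ and the $\bar\partial^i\phi(z_1)$ with $i\le b$. The coefficients are rational in $z_1,\bar z_1$ and do not depend on $\phi$.

Thus (\ref{pizzetti}) involves only pure derivatives of order at most $k$. To obtain the real form (\ref{identity}), average this identity with the complex conjugate of the same identity for the solution $\bar\phi$. Finally, $\phi=1$ is a solution in both media, so $Q=\tilde Q$. This proves (a).

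\medskip

{\bf (b) Uniqueness and the highest flux.} Here we only need some test solutions. We take them from the one-variable operators of \cite{LY}, applied in $X$ and in $Y$. Let $B_j=\partial_X^2-2jX^{-1}\partial_X$ and $A_j=X\partial_X-2j+1$. Then $B_jA_j=A_jB_{j-1}$, as both sides send $X^a$ to $a(a-2j+1)(a-2j-1)X^{a-2}$. Hence
$$
T=\prod_{j=1}^n(X\partial_X-2j+1)\prod_{j=1}^l(Y\partial_Y-2j+1)
$$
satisfies $L_{n,l}T=T\Delta$. It is a combination of the $X^aY^b\partial_X^a\partial_Y^b$ with $a\le n$, $b\le l$, and the highest of these has coefficient $1$. So, for $j\ge0$, a suitable constant multiple of $T[(Z-Z_1)^{j+n+l}]$ is a solution of the form
$$
\phi_j=(z-z_1)^j\zeta+(z-z_1)^{j+1}R_j(z,\bar z),
$$
where $R_j$ is a polynomial of degree at most $m$ in $\bar z$.

Suppose two sets of fluxes form $\Omega$, and let $j$ be the largest index at which they differ. For $\phi=\phi_j$, the right-hand sides of (\ref{identity}) differ by $\pi j!\,\zeta(z_1)$ times the difference of the $j$th fluxes. This is a contradiction.

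Now take $\phi=\phi_k$. The right-hand side of (\ref{identity}) is $\pi k!\,\zeta(z_1)Q_k$. The polynomial $\Phi$ is divisible by $w^k$, so only $C_{kk}$ survives in (\ref{pizzetti}). The coefficient of $\bar z^m$ in $\zeta$ is $(-1)^l$, whence
$$
C_{kk}=(-1)^l\,d\,r^{k+1}\,\bar u_{\tilde k}^{\,m+1}.
$$
With $k+1=d(m+1)$ and (\ref{map}), this gives (\ref{top}).

\medskip

{\bf (c) The flow.} Fix $t_0$ and write $\Omega=\Omega(t_0)$. The boundary is smooth, and $\kappa$ is smooth and positive on $\overline\Omega$. By standard elliptic theory (see e.g. \cite{GT}), the Dirichlet problem for (\ref{elliptic}) with smooth data has a solution smooth on $\overline\Omega$, and there is a Green function $g(z,\xi)$. Applying $\pi\hat q$ to $g$ in the variable $\xi$ at $\xi=z_1$ gives the solution $P$ of (\ref{pressure}). We must verify (\ref{darcy}).

Let $\phi$ solve (\ref{elliptic}) in $\Omega$ with arbitrary smooth boundary values, and extend it smoothly to the plane. For a polynomial $p$ of degree at most $d$ with $p(0)=z_1$, let $\hat Q_p$ be given by the formulas of (a), and put
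$$
E(p)=\int_{\mathbb D}\phi(p(w))\,|p'(w)|^2\,dA-\pi\hat Q_p[\phi](z_1).
$$
This is a smooth function of the coefficients of $p$. The evaluation of $\int_{\mathbb D}\Phi\,dA$ in (a) did not use univalence, so $E$ vanishes on the open set where $p(\overline{\mathbb D})\subset\Omega$. The map $z(w,t_0)$ is the limit of the maps $z(\tau w,t_0)$, $\tau<1$, which belong to this set. By continuity, the differential of $E$ vanishes at $z(w,t_0)$. Consequently
$$
\frac{d}{dt}\int_{\Omega(t)}\phi\,dxdy=\pi\hat q[\phi](z_1)\quad\mbox{at }t=t_0 .
$$
By (\ref{green}) this means that $\oint\phi\,(v_\nu+\kappa\,\partial P/\partial\nu)\,dl=0$. The boundary values of $\phi$ are arbitrary, so (\ref{darcy}) holds. The proof is complete.

\medskip

In particular, if a domain (\ref{map}) contains no point of a mirror, then the maps $z(\sqrt t\,w)$, $0<t<1$, define a classical flow that starts from the empty medium and fills the domain.

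\section{Extension to Higher Dimensions}

The induction of Section 4 treats one coordinate at a time. It therefore applies to $\kappa=\prod_{i=1}^D\xi_i^{-2n_i}$ in ${\mathbb R}^D$, with integers $n_i\ge0$, and gives $\Delta^{N+1}\phi=0$ for $N=\sum n_i$. By Pizzetti's formula in ${\mathbb R}^D$, the mean of a regular solution over the ball $|\xi-\xi'|<r$ equals
$$
\sum_{j=0}^N\frac{r^{2j}\,\Delta^j\phi(\xi')}{2^j\,j!\,(D+2)(D+4)\cdots(D+2j)} .
$$
For $\kappa=\xi_1^{-2}$ we have $\Delta\phi=2\xi_1^{-1}\partial\phi/\partial\xi_1$, and this is the identity stated in Section 6 of \cite{LY}.

\section{Conclusion, Remark on the Classification Problem}

Polynomial domains persist in the media (\ref{dihedral}) because solutions of the pressure equation are polyharmonic, and polynomial substitutions keep them so. The order $(\tilde k+1)(m+1)$ of the source is the resulting bound on the order of polyharmonicity in the parametric disc.

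The reflection group played no part in the proof of (a). We used only that $Z$ is a polynomial of degree $s$ in $z$, with $Z'(z_1)\ne0$ and $\zeta(z_1)\ne0$. So (a) holds for $\zeta=(Z+\bar Z)^n(Z-\bar Z)^l$ with any such $Z$. For instance, $Z=z^3+3z$, $n=1$, $l=0$ gives, up to a constant factor,
$$
\kappa=x^{-2}(x^2-3y^2+3)^{-2}.
$$
Here $z_1$ may be any point at which $\kappa$ is finite, since $\zeta$ vanishes at both zeros of $Z'$.

It is conjectured in \cite{LY} that, up to gauge equivalence, only the algebraic Calogero-Moser equations have quadrature identities in polynomial domains. The potentials of those equations are singular along straight lines, and a gauge transformation does not alter the potential. In the example above, the potential $2|Z'|^2/({\rm Re}\,Z)^2$ is singular along a hyperbola. The equivalence in the conjecture should therefore be widened, at least to include conformal changes of variable. We make no claim about the conjecture in this wider form.

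\begin{thebibliography}{99}

\bibitem{AS} D. Aharonov, H. S. Shapiro, Domains on which analytic functions satisfy quadrature identities, J. Analyse Math. 30 (1976), 39--73.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{G} B. Gustafsson, On a differential equation arising in a Hele Shaw flow moving boundary problem, Ark. Mat. 22 (1984), 251--268.

\bibitem{KMP} D. Khavinson, M. Mineev-Weinstein, M. Putinar, Planar elliptic growth, arXiv:0901.3126.

\bibitem{LL} K. Lazebnik, E. Lundberg, Nonuniqueness of simply connected quadrature domains, arXiv:2612.41371.

\bibitem{L} I. Loutsenko, The variable coefficient Hele-Shaw problem, integrability and quadrature identities, arXiv:math-ph/0510070.

\bibitem{LY} I. Loutsenko, O. Yermolayeva, Non-Laplacian growth, algebraic domains and finite reflection groups, arXiv:math-ph/0601066.

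\bibitem{LY2} I. Loutsenko, O. Yermolayeva, On integrability and exact solvability in deterministic and stochastic Laplacian growth, arXiv:1902.02216.

\bibitem{Lu} E. Lundberg, Laplacian growth, elliptic growth, and singularities of the Schwarz potential, arXiv:1009.5159.

\bibitem{P} P. Pizzetti, Sulla media dei valori che una funzione dei punti dello spazio assume alla superficie di una sfera, Rend. Lincei (5) 18 (1909), 182--185.

\bibitem{R} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, J. Fluid Mech. 56 (1972), 609--618.

\bibitem{T} V. G. Tkachev, Ullemar's formula for the moment map, II, Linear Algebra Appl. 404 (2005), 380--388.

\bibitem{VE} A. N. Varchenko, P. I. Etingof, {\it Why the Boundary of a Round Drop Becomes a Curve of Order Four}, Amer. Math. Soc., 1992.

\bibitem{W1} A. Weinstein, Generalized axially symmetric potential theory, Bull. Amer. Math. Soc. 59 (1953), 20--38.

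\bibitem{W2} A. Weinstein, On a class of partial differential equations of even order, Ann. Mat. Pura Appl. 39 (1955), 245--254.

\end{thebibliography}

\end{document}
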